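\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\RRR}{\widetilde R}
\newcommand{\Pip}{\Pi_\perp}
\newcommand{\Pis}{\Pi_\star}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\underline{\em #1}}

\title[Maximum-norm stability of RKDG]{A sharp criterion for maximum-norm stability and total variation boundedness of the Runge--Kutta discontinuous Galerkin method without limiters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
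The stability theory of the Runge--Kutta (RK) discontinuous Galerkin (DG) method without limiters is essentially an $L^2$ theory. We determine the behavior of the method for linear advection in $L^\infty$, in $L^1$, and in total variation. Consider an $L^2$-stable scheme of polynomial degree $k$ and temporal order $r$ with a sufficiently small, fixed CFL number. We prove that it is stable in these three senses, uniformly in time, if and only if $r$ is odd or $r\ge 2k+1$. In the other cases we find the exact exponent of growth. The upper bounds hold on all one-dimensional meshes, with constants independent of the mesh, and for $Q^k$ elements on all tensor-product meshes. Stability extends to one-dimensional linear systems with Lipschitz coefficients and sonic points. For the stable schemes we obtain optimal pointwise error estimates and, on quasi-uniform meshes, the sharp $L^1$ rate for data of bounded variation and the width of the layer polluted by a discontinuity, sharp up to a logarithm. All one-dimensional results persist when the polynomial degree is reduced by one at inner stages.
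\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Runge--Kutta (RK) discontinuous Galerkin (DG) method for
\begin{equation}\label{eq:adv}
u_t+u_x=0,\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R,
\end{equation}
and for related linear hyperbolic problems. We ask whether the amplitude and the total variation of the numerical solution stay bounded when no limiter is applied.

\subsection{RKDG method beyond the $L^2$ norm.}
The RKDG method was designed for discontinuous solutions \cite{CS89,CS01}, for which the natural measures are the $L^\infty$ norm, the $L^1$ norm and the total variation. The classical bounds in these quantities are enforced by limiters. By Godunov's theorem, a linear high-order scheme cannot be free of oscillations. That theorem does not say whether the oscillations remain bounded as the mesh is refined, or how far they spread.

The same questions arise for the RKDG method with stage-dependent polynomial spaces of Chen, Sun and Xing \cite{CSX}. In its Class A schemes (sdA-RKDG), the highest polynomial mode of the DG operator may be discarded at inner stages. Sun \cite{Sun} proved that this changes neither the type of $L^2$ stability nor the $L^2$ order of accuracy. We treat the original method and this variant together.

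\subsection{A modified equation argument.}\label{sec:heur}
On a uniform mesh of size $h$, a scheme of degree $k$ and temporal order $r$ with time step $\tau$ formally solves
\[
u_t+u_x=(-1)^kc_kh^{2k+1}\partial_x^{2k+2}u+c_r'\tau^r\partial_x^{r+1}u+\cdots,\qquad c_k>0.
\]
Thom\'ee \cite{Th} showed that a dissipative difference scheme is stable in the maximum norm exactly when the lowest derivative in its error is of even order. This suggests the criterion ``$r$ is odd or $r\ge 2k+1$''. We prove that this criterion holds far outside the setting in which the formal argument makes sense.

\subsection{Limitations of the existing analysis.}
Thom\'ee's proof uses the Fourier transform in space, so it needs translation invariance. The energy method does apply on nonuniform meshes, but passing from $L^2$ to $L^\infty$ by an inverse inequality costs a power of the mesh size. The nonlinear test functions that give $L^p$ bounds for \eqref{eq:adv} are not in the DG space. Finally, estimating one step at a time does not help, since the $L^\infty$ norm of one step exceeds $1$ in general.

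\subsection{Literature review.}
For the $L^2$ theory of RKDG schemes we refer to \cite{ZS10,SS19,XZSW,XSZ,Sun}. Johnson and Pitk\"aranta \cite{JP} obtained $L^p$ estimates for the steady DG method in the plane; for $p\neq2$ they assume $k\le1$ and piecewise uniform meshes. The $L^p$ theory of difference schemes on uniform grids is classical \cite{Th,BTW}, and pointwise bounds for their Green's functions can be found in \cite{CF,Cou}.

For discontinuous data, Cockburn and Guzm\'an \cite{CG} treated $r=2$, $k=1$. They proved optimal $L^2$ accuracy outside a layer of width $O(h^{1/2}\log\frac1h)$ ahead of the jump and $O(h^{2/3}\log\frac1h)$ behind it. Zhang and Shu \cite{ZS14} obtained the width $O(h^{1/2}\log\frac1h)$ for $r=3$ and all $k\geq1$, and for the semi-discrete method. Xu, Zhao and Zhang \cite{XZZ} refined this type of analysis for second- and third-order schemes with upwind-biased fluxes.

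Our proofs use several known ideas. The transfer function of a DG cell is a Pad\'e approximant \cite{LR}, a fact used in \cite{HA,KQ} to study spectra on nonuniform grids. Contour deformation is a standard route to Green's function bounds \cite{ZH,CF}. Writing a time discretization as an average of the semigroup goes back to Hersh and Kato \cite{HK} and Brenner and Thom\'ee \cite{BT}, who considered A-stable methods. From \cite{Sun} we take the expansion \eqref{eq:scheme}, the relation \eqref{eq:top} between highest modes and jumps, and the form of the approximation operator in Section \ref{sec:err}.

\subsection{Challenges, main ideas, and main results.}
An arbitrary mesh may contain cells of many different scales. A large cell transmits a weak signal almost instantly, so the discrete Green's function has no single width and no single travel time. In addition, the sdA-RKDG scheme is not a function of the DG operator.

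We first show that the sdA-RKDG scheme is the RK discretization of a modified spatial operator. We then take the Laplace transform in time and bound the resolvent of that operator by a product with one factor per cell. At frequency $\omega$, a cell of length $h_j$ delays the signal by about $\min(h_j,1/\omega)$. We invert the transform along a contour that changes sides of the imaginary axis according to the total delay at each frequency. The main results are as follows.
\begin{itemize}
\item On every mesh, $n$ steps amplify the $L^p$ norms and the total variation by at most $Cn^\chi$, with an explicit $\chi$ that vanishes exactly when $r$ is odd or $r\ge2k+1$ (Theorem \ref{thm:stab}). The exponent is attained on every quasi-uniform mesh (Theorem \ref{thm:sharp}).
\item The bounds extend to tensor-product meshes and, when $\chi=0$, to systems with variable coefficients (Theorem \ref{thm:ext}).
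\item When $\chi=0$, the pointwise error is optimal for smooth data (Theorem \ref{thm:smooth}). For all $r$ and $k$ we bound the layer polluted by a jump, and the bound is sharp when $\chi=0$ (Theorem \ref{thm:rough}).
\end{itemize}
Table \ref{tab} lists the common cases.

\begin{table}[h!]
\centering
\begin{tabular}{lcc}
\hline
Scheme & Growth in $L^\infty$, $L^1$, TV & Bound on the layer width\\
\hline
RK2DG1 & $n^{1/8}$ & $h^{1/2}$\\
RK3DG$k$, $k\ge1$ & bounded & $h^{3/4}$\\
RK4DG1 & bounded & $h^{3/4}$\\
RK4DG$k$, $k\ge2$ & $n^{1/12}$ & $h^{2/3}$\\
RK7DG$k$, $k\ge3$ & bounded & $h^{7/8}$\\
$r\ge2k+1$, or semi-discrete & bounded & $h^{(2k+1)/(2k+2)}$\\
\hline
\end{tabular}
\caption{The $r$-stage (sdA-)RK$r$DG$k$ schemes. Widths are for a fixed final time and CFL number, up to a factor $\log(1/h)$.}\label{tab}
\end{table}

\subsection{Significance and novelty.}
To our knowledge, these are the first uniform $L^\infty$, $L^1$ and total variation bounds for high-order RKDG schemes without limiters on nonuniform meshes. They separate the third-order scheme, which is bounded for every $k$, from the usual second- and fourth-order schemes, which are not. They also identify the true exponent behind the width $h^{1/2}$ of \cite{ZS14}. The absence of mesh conditions has a further use: a variable speed is equivalent to a distorted mesh, and a sonic point to cells of unbounded length.

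\subsection{Organization of the paper.}
Section \ref{sec:not} fixes the notation. Sections \ref{sec:stab} and \ref{sec:err} contain the stability analysis and the error estimates; the central argument is in Section \ref{sec:semi}. Four technical lemmas are proved in Section \ref{sec:proofs}. Section \ref{sec:concl} concludes.

\section{Notations and preliminaries}\label{sec:not}

\subsection{DG spatial discretization}
A mesh is a partition of $\mathbb R$ into intervals $I_j=(x_{j-1/2},x_{j+1/2})$, $j\in\mathbb Z$, of lengths $h_j$, with $h_{\min}=\inf h_j>0$. We put $h=\sup h_j\le\infty$ and call the mesh quasi-uniform if $h\le\kappa h_{\min}$ for a fixed $\kappa$. Let $V_h$ be the space of piecewise polynomials of degree at most $k\ge0$, with complex coefficients when needed, and let
\[
m=k+1.
\]
We write $\Pi$ for the cellwise $L^2$ projection onto $V_h$, $\Pip$ for the projection onto the Legendre mode of degree $k$, $\nm{\cdot}_p$ for the $L^p$ norm, and $\TV$ for the total variation, jumps included.

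For $v\in V_h$, let $v_j\in P^k$ be $v|_{I_j}$ rescaled to $[0,1]$. Put $|v|_j=\max_{[0,1]}|v_j|$ and $[v]_j=v_j(0)-v_{j-1}(1)$. Define $\psi\in P^k$ by $\int_0^1\psi q\dd x=q(0)$ for all $q\in P^k$; it has degree exactly $k$. After an integration by parts, the upwind DG operator for \eqref{eq:adv} reads
\begin{equation}\label{eq:L}
(Lv)_j=-h_j^{-1}\big(v_j'+[v]_j\psi\big).
\end{equation}
In particular, $\nm{L}_p\le C/h_{\min}$ and
\begin{equation}\label{eq:top}
(\Pip Lv)_j=-h_j^{-1}[v]_j\Pip\psi .
\end{equation}

For an operator $B$, we denote by $B_{ij}$ its block from $I_j$ to $I_i$, measured in the maximum norms. All operators built from $L$ and $\Pip$ are block lower triangular. Their compression to a set of consecutive cells therefore respects products, and $B_{ij}$ can be computed on the finite mesh $I_j,\dots,I_i$.

The constants $C,c,\lambda_0>0$ depend only on $k$ and the RK tableau, and on $\kappa$ in statements that involve it. Any other dependence is indicated.

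\subsection{RKDG and sdA-RKDG schemes}
Let $t^n=n\tau$ and $\lambda=\tau/h_{\min}$. We consider the explicit schemes
\[
u_h^{(i)}=u_h^n+\tau\sum_{j<i}a_{ij}L^{(ij)}u_h^{(j)},\qquad u_h^{n+1}=u_h^n+\tau\sum_{i=1}^sb_iLu_h^{(i)},
\]
where each $L^{(ij)}$ is $L$ or $(I-\Pip)L$. Taking $L$ throughout gives the RKDG method, and the other choices give the Class A schemes of \cite{CSX,Sun}.

A \emph{word} is a product $W=L^{i_1}\Pip L^{i_2}\cdots\Pip L^{i_q}$ with $q\ge2$ and all exponents positive. Its length is $|W|=i_1+\dots+i_q$. Eliminating the stages gives $u_h^{n+1}=\RRR u_h^n$ with
\begin{equation}\label{eq:scheme}
\RRR=R(\tau L)+\sum_{|W|\le s}c_W\tau^{|W|}W,
\end{equation}
where $R(z)=\sum_i\alpha_iz^i$ is the stability polynomial. We use nothing about the real constants $c_W$. Since $L^\top$ is the upwind operator on the reflected mesh, the adjoint of $\RRR$ is again of the form \eqref{eq:scheme} after reflection.

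\subsection{Orders of dissipation and dispersion}
Let $r\ge1$ be the largest integer with $R(z)=e^z+O(z^{r+1})$. Write $|R(\ii y)|^2=1+\beta_\zeta y^{2\zeta}+O(y^{2\zeta+2})$ with $\beta_\zeta\ne0$. Throughout the paper we assume
\begin{equation}\label{eq:S}
\beta_\zeta<0\quad\text{or}\quad\zeta\ge k+1 .
\end{equation}
This is the usual condition for $L^2$ stability at a fixed CFL number \cite{XZSW}. It holds for every scheme listed as monotonically or strongly stable in \cite{Sun}. Define
\begin{equation}\label{eq:exps}
\nu=\min(r+1,2m),\quad\mu=\min(2\zeta,2m),\quad\chi=\frac12\Big(1-\frac\nu\mu\Big),\quad\gamma=\frac{\mu}{\mu-\nu+1}.
\end{equation}
We have $2\zeta\ge r+1$, with equality exactly when $r$ is odd. Hence $\chi\geq0$, and
\[
\chi=0\iff r\text{ is odd or }r\ge2k+1 .
\]
Note also that $1<\gamma\le\nu$ and $1/\gamma-1/\mu=2\chi$.

\begin{LEM}[Polynomial model of the RK error]\label{lem:p}
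There is a polynomial $p$, with terms of degrees between $\nu$ and $2m$, such that $\log R(z)=z+p(z)+O(z^{2m})$ and
\begin{equation}\label{eq:p}
\re p(x+\ii y)\le C(|x|^\gamma+x^{2m})-c(y^\mu+y^{2m})\qquad\forall x,y\in\mathbb R .
\end{equation}
\end{LEM}
\begin{proof}
Take the Taylor polynomial of degree $2m-1$ of $\log R(z)-z$ and subtract $b(-z^2)^m$. If $\zeta\ge m$, then $\re p(\ii y)=-by^{2m}$. Otherwise $\re p(\ii y)=\frac12\beta_\zeta y^{2\zeta}+\dots-by^{2m}$ with $\beta_\zeta<0$. For large $b$ this gives \eqref{eq:p} at $x=0$. For other $x$, use $|p'(z)|\le C(|z|^{\nu-1}+|z|^{2m-1})$ and Young's inequalities $|x||y|^{\nu-1}\le\epsilon y^\mu+C_\epsilon|x|^\gamma$ and $|x||y|^{2m-1}\le\epsilon y^{2m}+C_\epsilon x^{2m}$.
\end{proof}

\section{Stability analysis}\label{sec:stab}

\subsection{Main results}

\begin{THM}[Stability on arbitrary meshes]\label{thm:stab}
On every mesh, for $\lambda\le\lambda_0$, $n\ge1$, $1\le p\le\infty$ and $v\in V_h$,
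\begin{equation}\label{eq:stab}
\nm{\RRR^nv}_p\le Cn^\chi\nm{v}_p,\qquad\TV(\RRR^nv)\le Cn^\chi\,\TV(v).
\end{equation}
The constants $C$ and $\lambda_0$ do not depend on the mesh. In particular, the bounds are uniform in $n$ if $r$ is odd or $r\ge2k+1$.
\end{THM}

\begin{THM}[Sharpness of the exponent]\label{thm:sharp}
Let $r$ be even and $r\le2k$. On every quasi-uniform mesh and for every $\lambda\in(0,\lambda_0]$,
\[
\limsup_{n\to\infty}n^{-\chi}\nm{\RRR^n}>0
\]
for the operator norms induced by $\nm{\cdot}_\infty$, by $\nm{\cdot}_1$ and by $\TV$.
\end{THM}

Next consider the system $u_t+B(x)u_x+B_0(x)u=0$. Assume that $B=S\Lambda S^{-1}$ with $\Lambda$ real and diagonal, that $S$, $S^{-1}$ and $\Lambda$ are bounded and Lipschitz, and that $B_0$ is bounded. The speeds may vanish, change sign or cross. With $B^+=S\max(\Lambda,0)S^{-1}$ and $B^-=B-B^+$, the upwind operator $\mathcal L$ is defined by
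\[
\int_{I_j}\mathcal Lv\cdot\varphi=-\int_{I_j}(Bv_x+B_0v)\cdot\varphi-B^+(x_{j-1/2})[v]_j\cdot\varphi_j(0)-B^-(x_{j+1/2})[v]_{j+1}\cdot\varphi_j(1).
\]

\begin{THM}[Systems and several dimensions]\label{thm:ext}\;
\begin{enumerate}
\item Let $\chi=0$, $h\le1$, $\tau\le1$, $h_j\le\kappa h_{j\pm1}$ and $\tau\sup|\Lambda|\le\lambda_0h_{\min}$. Then the scheme \eqref{eq:scheme} with $\mathcal L$ in place of $L$ satisfies $\nm{u_h^n}_p\le Ce^{Ct^n}\nm{u_h^0}_p$ for $1\le p\le\infty$. Here $C$ also depends on the bounds for the coefficients.
\item Consider the RKDG method with upwind $Q^k$ elements for $u_t+\pmb\beta\cdot\nabla u=0$ in $\mathbb R^d$, with constant $\pmb\beta$, on any tensor-product mesh. If the CFL number in each direction is at most $\lambda_0$, then \eqref{eq:stab} holds. Here $C$ and $\lambda_0$ also depend on $d$.
\end{enumerate}
\end{THM}

\subsection{Preliminaries: the modified operator and its resolvent}
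In the proofs for \eqref{eq:adv} in this section and in Section \ref{sec:proofs}, we rescale space and time so that
\[
h_j\ge1\quad\text{for all }j,\qquad\tau=\lambda .
\]

\step{The modified operator.} Since $R'(0)=1$, the local inverse $R^{-1}(1+z)=\sum_{j\ge1}e_jz^j$ converges near $z=0$. Put $A=\lambda^{-1}\sum_je_j(\RRR-I)^j$ and expand. The terms without $\Pip$ add up to $L$, and the others are words. Comparison with a majorant series gives, for small $\lambda$,
\begin{equation}\label{eq:A}
\RRR=R(\lambda A),\qquad A=L+E,\qquad E=\sum_Wa_W\lambda^{|W|-1}W,\qquad\sum_{|W|=l}|a_W|\le C^l .
\end{equation}
For the original RKDG method, $A=L$.

The operators $L$ and $\Pip$ are bounded in $L^1$, in $L^\infty$ and in the norm $\nm{v}_*=\sup_le^l|v|_l$. So there is $C_1\ge1$ that bounds $A$ in all three for small $\lambda$. The Neumann series in $\nm{\cdot}_*$ gives
\begin{equation}\label{eq:Neu}
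\nm{(z-A)^{-1}_{ij}}\le Ce^{-(i-j)}\qquad\text{for }|z|\ge2C_1 .
\end{equation}

\step{A single cell.} Let $Dq=q'+q(0)\psi$ on $P^k$. By \eqref{eq:L}, the equation $(z-L)v=f$ is the recursion
\begin{equation}\label{eq:rec}
(zh_j+D)v_j=v_{j-1}(1)\psi+h_jf_j .
\end{equation}
The response to a unit inflow is $\varphi_w=(w+D)^{-1}\psi$, where $w=zh_j$. Its outflow is $T(w)=\varphi_w(1)$ and its jump is $J(w)=\varphi_w(0)-1$. For small constants $c_0,w_0,\varepsilon\in(0,1)$, set
\begin{gather*}
\delta(w)=\min(|w|,1)^{2m},\qquad\Theta(w)=e^{c_0\delta(w)}\max\Big(|T(w)|,\frac{c_0}{1+|w|}\Big),\\
\Sigma=\{\re w\ge-\varepsilon|w|\}\cup\{|w|\le w_0\}.
\end{gather*}
The factor $e^{c_0\delta}$ sets aside part of the dissipation of the cell, to be used for absorbing $E$.

\begin{LEM}[Transfer function of a cell]\label{lem:cell}
There are $w_0,c_0,c_1>0$ such that the following hold for all sufficiently small $\varepsilon$.
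\begin{enumerate}
\item[(a)] On $\Sigma$, $w+D$ is invertible, $\Theta(w)\le C/(1+|w|)$, $\nm{(w+D)^{-1}}\le C\Theta(w)$ and $|J(w)|^2\le C\delta(w)$. If $f\perp P^{k-1}$, then $|((w+D)^{-1}f)(1)|\le C\min(|w|,1)^k\Theta(w)\max|f|$.
\item[(b)] If $|w|\le w_0$, then $\log\Theta(w)\le-\re w+C|\re w|^{2m}-c|w|^{2m}$.
\item[(c)] If $\re w\ge\varepsilon|w|$, then $\Theta(w)\le e^{-c\min(|w|,1)}$, where $c$ depends on $\varepsilon$.
\item[(d)] If $0<a\le|w|\le2a$ and $|\re w|\le\varepsilon|w|$, then $\Theta(w)\le e^{-\min(1,1/a)\re w}(1+a^{2m})^{-2c_1}$.
\end{enumerate}
\end{LEM}
We fix such an $\varepsilon$, and require in addition that
\begin{equation}\label{eq:eps}
\varepsilon\le1/6,\qquad e^{3\varepsilon}\le(1+2^{-2m})^{c_1}.
\end{equation}

\begin{LEM}[Product bound for the resolvent]\label{lem:res}
Let $\lambda\le\lambda_0$, $|z|\le4C_1$, and $zh_l\in\Sigma$ for $j\le l\le i$. Then $z-A$ is invertible on the cells $I_j,\dots,I_i$, and
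\[
\nm{(z-A)^{-1}_{ij}}\le Ch_j\prod_{l=j}^i\Theta(zh_l).
\]
\end{LEM}
For $A=L$, this is immediate from \eqref{eq:rec} and Lemma \ref{lem:cell}(a). The two lemmas are proved in Sections \ref{sec:cell} and \ref{sec:res}.

\subsection{Stability analysis: continuous time}\label{sec:semi}

\begin{PROP}[Semigroup bounds]\label{prop:semi}
If $h_j\ge1$ for all $j$ and $\lambda\le\lambda_0$, then for $t\ge0$ and $p=1,\infty$,
\begin{equation}\label{eq:semi}
\nm{e^{tA}}_p\le C,\qquad\nm{Ae^{tA}}_p\le C(1+t)^{-1/(2m)}.
\end{equation}
\end{PROP}

\begin{proof}
By duality it suffices to treat $p=\infty$. Since $A$ is bounded, we may assume $t\ge1$. Fix a cell. In this proof only, call it $I_1$ and number the cells upstream of it $I_2,I_3,\dots$. We must bound $\sum_j\nm{(e^{tA})_{1j}}$, where
\begin{equation}\label{eq:cauchy}
(e^{tA})_{1j}=\frac1{2\pi\ii}\int_{\Gamma_j}e^{tz}(z-A)^{-1}_{1j}\dd z
\end{equation}
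and $\Gamma_j$ surrounds the spectrum of $A$ compressed to $I_1,\dots,I_j$. Where Lemma \ref{lem:res} applies, the integrand is at most
\begin{equation}\label{eq:integrand}
C\min(h_j,1/|z|)\,H_j(z),\qquad H_j(z)=e^{t\re z}\prod_{l<j}\Theta(zh_l).
\end{equation}

\step{Delays and scales.} For $\omega>0$ define
\begin{gather*}
d_j=\sum_{l<j}h_l,\qquad d_j(\omega)=\sum_{l<j}\min(h_l,1/\omega),\\
\sigma_j=\Big(\sum_{l<j}h_l^{2m}\Big)^{1/(2m)},\qquad P_j(\omega)=\prod_{l<j}\big(1+(\omega h_l)^{2m}\big)^{-c_1}.
\end{gather*}
The sequence $\omega d_j(\omega)$ increases by the steps $\min(\omega h_j,1)\le1$. Comparison with an integral gives
\begin{equation}\label{eq:riemann}
\sum_j\min(\omega h_j,1)\,e^{-a\omega|t'-d_j(\omega)|}\le C_a\qquad\forall a>0,\ t'\in\mathbb R .
\end{equation}
Let $\sigma=\min_j\max(\sigma_j,t-d_j)$, and let $j_*$ attain the minimum. Then $\sigma\ge1$ and
\begin{equation}\label{eq:alt}
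\sigma_{j_*}\le\sigma,\qquad t-d_{j_*}\le\sigma,\qquad\text{and for every }j,\quad\sigma_j\ge\sigma\ \text{ or }\ t-d_j\ge\sigma .
\end{equation}
For $j<j_*$ we have $\sigma_j<\sigma_{j_*}$, so that $t-d_j\ge\sigma$; we also have $h_j\le\sigma$. Put $\omega_q=2^qw_0/\sigma$, and let $Q$ be the first index with $\omega_Q\ge2C_1$. Then $Q\ge1$, $\omega_{Q-1}\ge1$ and $\omega_Q<4C_1$.

\step{The contour.} We take $\Gamma_j$ symmetric about the real axis. Its upper half consists of the following pieces.
\begin{itemize}
\item A vertical segment from the real axis to the circle $|z|=\omega_0$. It lies on $\re z=-\varepsilon\omega_0$ if $j<j_*$, and on $\re z=\varepsilon\omega_0$ if $j\ge j_*$.
\item In each annulus $\omega_q\le|z|\le\omega_{q+1}$, $0\le q<Q$, the ray $\re z=\varepsilon|z|$ if $d_j(\omega_q)\ge t$, and the ray $\re z=-\varepsilon|z|$ otherwise.
\item A short circular arc across the imaginary axis where consecutive pieces lie on different sides.
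\item The arc of $|z|=\omega_Q$ from the last ray to the negative real axis.
\end{itemize}
As $d_j(\omega)$ is nonincreasing in $\omega$, the side changes at most once, from right to left. For $j<j_*$ it does not change. Every $z$ with $|z|\le\omega_Q$ on or outside $\Gamma_j$ satisfies $zh_l\in\Sigma$ for all $l\le j$. Indeed, either $\re z\ge-\varepsilon|z|$, or $j<j_*$ and $|z|h_l\le\omega_0\sigma=w_0$. Thus $\Gamma_j$ surrounds the spectrum, and \eqref{eq:integrand} applies except on the last arc.

\step{Rays and short arcs.} We claim that on these pieces in the annulus with $\omega=\omega_q$,
\begin{equation}\label{eq:H}
H_j(z)\le Ce^{-\varepsilon\omega|t-d_j(\omega)|}P_j(\omega).
\end{equation}
Lemma \ref{lem:cell}(d) with $a=\omega h_l$ gives $H_j(z)\le e^{(t-d_j(\omega))\re z}P_j(\omega)^2$. On the ray, \eqref{eq:H} follows from the choice of side. If there is a short arc at $|z|=2\omega$, then $d_j(2\omega)<t\le d_j(\omega)$. Hence $\omega|t-d_j(\omega)|\le N$, where $N$ is the number of $l<j$ with $\omega h_l>1/2$. By \eqref{eq:eps}, $e^{3\varepsilon N}P_j(\omega)\le1$, and \eqref{eq:H} follows. If there is a short arc at $|z|=\omega_0$, then $j\ge j_*$ and $t>d_j(\omega_0)\ge d_{j_*}\ge t-\sigma$. Hence $\omega_0|t-d_j(\omega_0)|\le1$, and \eqref{eq:H} holds with $q=0$.

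Summed over $j$, the contribution of the $q$th annulus is therefore at most $CS_q$, where
\begin{equation}\label{eq:Sq}
S_q=\sum_j\min(\omega_qh_j,1)\,e^{-\varepsilon\omega_q|t-d_j(\omega_q)|}P_j(\omega_q).
\end{equation}
If $\sigma_j\ge\sigma$, then $P_j(\omega_q)\le(1+(\omega_q\sigma)^{2m})^{-c_1}$. Otherwise $t-d_j(\omega_q)\ge\sigma$ by \eqref{eq:alt}, and half of the exponent supplies the factor $e^{-\varepsilon\omega_q\sigma/2}$. Since $\omega_q\sigma=2^qw_0$, \eqref{eq:riemann} yields $S_q\le C2^{-cq}$, which is summable.

\step{Vertical segments.} Here $\varepsilon\omega_0\le|z|\le\omega_0$, so the segment contributes at most $C\min(\omega_0h_j,1)\sup H_j$. For $j\le j_*$, Lemma \ref{lem:cell}(b) and $\omega_0\sigma_{j_*}\le w_0$ give
\[
H_j(z)\le Ce^{(t-d_j)\re z},\qquad d_j=d_j(\omega_0).
\]
For $j<j_*$, the right side is $Ce^{-\varepsilon\omega_0|t-d_j(\omega_0)|}$. On the right segment, the same bound and \eqref{eq:alt} show that $H_{j_*}\le C$. Lemma \ref{lem:cell}(c) then gives
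\[
H_j(z)\le Ce^{-c\omega_0(d_j(\omega_0)-d_{j_*})}\qquad\text{for }j\ge j_* .
\]
By \eqref{eq:riemann}, the vertical segments contribute at most $C$ in total.

\step{Last arcs.} By \eqref{eq:Neu}, the resolvent block is at most $Ce^{-j}$. If the last ray is on the left, then $t\re z\le-\varepsilon t$ on the arc. If it is on the right, then $t\le d_j(\omega_{Q-1})\le j/\omega_{Q-1}\le j$ and $t\re z\le2\varepsilon j$. In both cases the arc contributes at most $Ce^{-\varepsilon t-j/2}$. This proves $\nm{e^{tA}}_\infty\le C$.

\step{The derivative.} For $Ae^{tA}$, the integrand in \eqref{eq:cauchy} has an extra factor $z$. The last arcs contribute $Ce^{-\varepsilon t}$. Since $h_l\ge1$, we have $\sigma^{2m}\ge d_{j_*}\ge t-\sigma$, so $\omega_0\le Ct^{-1/(2m)}$. The vertical segments and the annuli with $\omega_q\le t^{-1/(2m)}$ thus contribute $Ct^{-1/(2m)}$.

For the other annuli, note that $\min(\omega h_l,1)^{2m}\ge c\,\omega^{2m}\min(h_l,1/\omega)$ when $\omega\le4C_1$. Hence $P_j(\omega)\le\exp(-c\,\omega^{2m}d_j(\omega))$. Splitting \eqref{eq:Sq} according to whether $d_j(\omega_q)\ge t/2$, we obtain $S_q\le C\exp(-ct\omega_q^{2m})$. Finally, $\sum_q\omega_q\exp(-ct\omega_q^{2m})\le Ct^{-1/(2m)}$.
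\end{proof}

\subsection{Stability analysis: the fully discrete schemes}
The next lemma is proved in Section \ref{sec:transfer}.

\begin{LEM}[From the semigroup to the RK method]\label{lem:transfer}
Let $A$ be a bounded operator on a Banach space with $\nm{e^{tA}}\le M$ and $\nm{Ae^{tA}}\le M(1+t)^{-1/(2m)}$ for all $t\ge0$. Then $\nm{R(\lambda A)^n}\le Cn^\chi$ for $n\geq1$ and $\lambda\le\lambda_0$, where $C$ and $\lambda_0$ depend only on $M$, $m$ and $R$.
\end{LEM}

\subsubsection{Proof of Theorem \ref{thm:stab}}
For $p=1,\infty$, combine \eqref{eq:A}, Proposition \ref{prop:semi} and Lemma \ref{lem:transfer}. For other $p$, apply the Riesz--Thorin theorem to $\RRR^n\Pi$.

The map $(q,a)\mapsto q+a\psi$ is a bijection from $P^{k-1}\times\mathbb C$ onto $P^k$. By \eqref{eq:L}, $\nm{Lv}_1$ is therefore equivalent to $\TV(v)$, uniformly in the mesh, and $L$ maps $\{v\in V_h:\TV(v)<\infty\}$ onto $V_h\cap L^1$. Every word ends with $L$, so $\RRR-I=\lambda(I+K)L$ with $\nm{K}_1\le C\lambda$. Thus $\lambda^{-1}(\RRR-I)$ has the same two properties as $L$, and it commutes with $\RRR$. It follows that
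\begin{equation}\label{eq:TV}
c\nm{\RRR^n}_1\le\nm{\RRR^n}_{\TV}\le C\nm{\RRR^n}_1 .
\end{equation}
This completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm:ext}}\;

\step{Systems.} On $I_j$, multiply the unknown by $S(x_j)^{-1}$, where $x_j$ is the midpoint. This commutes with $\Pip$ and preserves the $L^p$ norms up to constants. Then freeze all coefficients in the equation for $I_j$ at $x_j$, and drop $B_0$. The coefficients vary by $O(h_j)$ over $I_j$ and its neighbors, and they multiply terms of size $h_j^{-1}$. So, up to an operator of norm $O(1)$ on $L^p$, $\mathcal L$ becomes a direct sum of scalar upwind operators with cellwise constant speeds $b_j=b(x_j)$, where $b$ is a diagonal entry of $\Lambda$.

Reset $b_j=0$ whenever $b$ has a zero in $\overline{I_j}$. The other cells form maximal runs of consecutive cells, and $b$ has one sign on each run. If a run has an inflow end, then $|b_j|\le Ch_j$ in its first cell, and we replace the inflow value by zero. Both changes have norm $O(1)$.

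The resulting operator is a direct sum over the runs, and is zero on the remaining cells. On each run it is, after a reflection if $b<0$, a compression of \eqref{eq:L} for a mesh with lengths $h_j/|b_j|$. By Theorem \ref{thm:stab}, the corresponding scheme satisfies $\nm{\RRR_0^n}_p\le C$. The actual scheme differs from $\RRR_0$ by $O(\tau)$. Duhamel's formula and the discrete Gronwall inequality finish the proof.

\step{Tensor-product meshes.} The DG operator is $\sum_a|\beta^{a}|L_a$, where $\beta^a$ is the $a$th component of $\pmb\beta$ and $L_a$ is \eqref{eq:L}, or its reflection, acting in the $a$th variable. The $L_a$ commute. Rescale time so that the smallest time needed to cross a cell in one direction is $1$. Each nonzero $|\beta^a|L_a$ satisfies \eqref{eq:semi}, hence so does the sum, and Lemma \ref{lem:transfer} applies. The variation in the $a$th direction is equivalent to $\nm{L_av}_1$, and $L_a$ commutes with the scheme. This gives the bound on the total variation. \qed

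\subsubsection{Proof of Theorem \ref{thm:sharp}}
Define the Green's function $G^n$ by $(\RRR^n\Pi f)(x)=\int G^n(x,y)f(y)\dd y$. In the original units, let
\begin{equation}\label{eq:widths}
\rho_n=h+(h^{2k+1}t^n)^{\frac1{2k+2}}+\tau n^{1/\mu},\qquad\ell_n=h+(h^{2k+1}t^n)^{\frac1{2k+2}}+\tau n^{1/\gamma}.
\end{equation}
These lengths coincide when $\chi=0$. The following bound is proved in Section \ref{sec:green}.

\begin{LEM}[Green's function]\label{lem:green}
On a quasi-uniform mesh, for $\lambda\le\lambda_0$,
\[
|G^n(x,y)|\le C\rho_n^{-1}\exp\big(-c|x-y-t^n|/\ell_n\big).
\]
\end{LEM}

Now let $1\le h_l\le\kappa$, and allow the constants to depend on $\lambda$. By assumption, $\nu=r+1$ is odd and $3\le\nu<\mu$. Take $j<i$ with $d=h_j+\dots+h_i$ large, and let $f=h_j^{-1}\mathbf 1_{I_j}$. Let $a_n$ and $g(z)$ be the averages over $I_i$ of $\RRR^nf$ and $(z-A)^{-1}f$.

\step{The resolvent near zero.} By \eqref{eq:A}, $A=L(I+K)$, where $K$ annihilates constants and has norm $O(\lambda)$ in $\nm{\cdot}_\infty$ and $\nm{\cdot}_*$. The solution of $-L\tilde v=f$ that vanishes upstream of $I_j$ is bounded and equals $1$ downstream of $I_j$. Since $(I+K)^{-1}\tilde v-1=(I+K)^{-1}(\tilde v-1)$, we get $g(0)=1+O(e^{j-i})$.

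By Lemmas \ref{lem:res} and \ref{lem:cell}(b), $e^{zd}g(z)$ is analytic and bounded by $C$ for $|z|\le d^{-1/(2m)}$. The Schwarz lemma gives, on that disc,
\begin{equation}\label{eq:g}
e^{zd}g(z)=1+O\big(|z|d^{1/(2m)}+e^{j-i}\big).
\end{equation}

\step{The signal in one cell.} Let $\theta_0=\eta d^{-1/\mu}$ with $\eta$ small. For $\theta\in[\theta_0,2\theta_0]$ put $z(\theta)=\lambda^{-1}R^{-1}(e^{\ii\theta})$. The definitions of $\zeta$ and $r$ give
\[
|\re z(\theta)|\le C\theta^\mu,\qquad|\im z''(\theta)|\ge c\,\theta^{\nu-2}.
\]
For small $\lambda$, the function $(R(\lambda z)-R(\lambda z'))^{-1}-(\lambda R'(\lambda z)(z-z'))^{-1}$ is analytic and bounded for $|z|,|z'|\le2C_1$. At $z'=A$ it is bounded in $\nm{\cdot}_*$, so its $(i,j)$ block is $O(e^{j-i})$. The sequence $a_n$ is summable by Lemma \ref{lem:green}, and its generating function is the average of $(e^{\ii\theta}-\RRR)^{-1}f$. Hence
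\[
\lambda\sum_{n\geq0}a_ne^{-\ii(n+1)\theta}=\frac{g(z(\theta))}{R'(\lambda z(\theta))}+O(e^{j-i})=e^{-\ii d\im z(\theta)}\big(1+\epsilon(\theta)\big).
\]
By \eqref{eq:g} and $\mu\le2m$, we have $|\epsilon|\le1/2$ if $\eta$ is small and $d$ is large. Multiply by $e^{\ii d\im z(\theta)}$ and integrate over $[\theta_0,2\theta_0]$. Van der Corput's lemma \cite[Chapter VIII]{St} states that $|\int e^{\ii\Phi}|\le C(\min|\Phi''|)^{-1/2}$ on any interval. It yields $\theta_0\le C(d\theta_0^{\nu-2})^{-1/2}\sum_n|a_n|$, that is,
\[
\sum_n|a_n|\ge c\,d^\chi .
\]

\step{Conclusion.} By Lemma \ref{lem:green} and $\gamma>1$, the terms with $\lambda n\notin[d/2,2d]$ add up to $O(1)$. Fix $i$ and a large $N$, and sum over the indices $j$ with $N\le d\le2N$. There are at least $cN$ of them, so
\[
\sum_{N/2\le\lambda n\le4N}\nm{\RRR^n}_\infty\ge cN^{1+\chi}.
\]
Hence $\nm{\RRR^n}_\infty\ge cn^\chi$ for some $n$ in this range. Fixing $j$ and summing over $i$ gives the same result in $L^1$, and \eqref{eq:TV} gives it for the total variation. \qed

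\section{Error estimates}\label{sec:err}

\subsection{Main results}
In this section we use the original units, with $u_h^0=\Pi u_0$, $u^n=u(\cdot,t^n)$, $n\ge1$ and $\lambda\le\lambda_0$.

\begin{THM}[Smooth data]\label{thm:smooth}
On every mesh with $h\le1$,
\[
\nm{u^n-u_h^n}_\infty\le Cn^\chi(1+t^n)(h^{k+1}+\tau^r)\nm{u_0}_{W^{k+2,\infty}}.
\]
\end{THM}

\begin{THM}[Discontinuous data]\label{thm:rough}
Let the mesh be quasi-uniform, and let $\rho_n,\ell_n$ be as in \eqref{eq:widths}.
\begin{enumerate}
\item If two bounded data $u_0$ and $\tilde u_0$ agree within distance $a\ell_n$ of $x-t^n$, then
\[
|u_h^n(x)-\tilde u_h^n(x)|\le C(\ell_n/\rho_n)\,e^{-ca}\nm{u_0-\tilde u_0}_\infty .
\]
\item Let $\chi=0$ and $h\le1/2$, and let $u_0$ be piecewise $W^{k+2,\infty}$ with finitely many break points. If $x-t^n$ is at distance at least $C\rho_n\log(1/h)$ from them, then
\[
|u^n(x)-u_h^n(x)|\le C_{u_0}(1+t^n)(h^{k+1}+\tau^r).
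\]
\item If $\chi=0$, then $\nm{u^n-u_h^n}_1\le C\rho_n\TV(u_0)$.
\item For every $n$ there is a unit step function $u_0$ such that $|u^n-u_h^n|\ge1/4$ on a set of measure at least $c\rho_n$, at distance at least $c\rho_n$ from the jump of $u^n$.
\end{enumerate}
\end{THM}

For a fixed final time and CFL number, $\rho_n$ is of order $h^{1-1/\mu}$ and $\ell_n$ is of order $h^{1-1/\gamma}$. Part (4) shows that the rate in (3) is sharp, and that the width in (2) is sharp up to the logarithm. If $\chi>0$, we still have $\ell_n/\rho_n\le C(1+t^n/h)$. By (1), any estimate for smooth data then carries over outside a layer of width $C\ell_n\log(1/h)$, up to an arbitrarily high power of $h$. The constants are uniform as $\tau\to0$, so the semi-discrete method is covered as well.

\subsection{Proof of Theorem \ref{thm:smooth}}
Every word begins with $L$, so $\RRR=I+\tau LQ$. The operator $Q$ couples at most $s$ consecutive cells, and $\nm{Q-I}_\infty\le C\lambda\le1/2$. For a global polynomial $q\in P^k$ we have $Lq=-q'$ and $\Pip Lq=0$. Hence $Qq=\sum_{i\ge0}\alpha_{i+1}(-\tau\partial_x)^iq$.

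Let $\Pi_G$ be the Gauss--Radau projection, which preserves the moments of degree less than $k$ and the value at the right end of each cell. It satisfies $L\Pi_Gf=-\Pi f'$. In the spirit of \cite{Sun}, define
\[
\Pis f=Q^{-1}\Pi_G\bar f,\qquad\bar f(x)=\frac1\tau\int_0^\tau f(x-y)\dd y .
\]
Then $\RRR\Pis u^n=\Pis u^n+\Pi(u^{n+1}-u^n)$. So $\xi^n=u_h^n-\Pis u^n$ satisfies
\begin{equation}\label{eq:xi}
\xi^{n+1}=\RRR\xi^n+(\Pi-\Pis)(u^{n+1}-u^n).
\end{equation}

We have $\Pis f-\Pi f=Q^{-1}(\Pi_G\bar f-Q\Pi f)$. To estimate the bracket on a given cell, replace $f$ by its Taylor polynomial $q\in P^k$ at that cell. This costs $Ch^{k+1}\nm{f^{(k+1)}}_\infty$. What remains is $\bar q-Qq$, which contains only the terms $\tau^iq^{(i)}$ with $r\le i\le k$. Therefore
\[
\nm{\Pis f-\Pi f}_\infty\le C(h^{k+1}+\tau^r)\nm{f}_{W^{k+1,\infty}}.
\]
This bounds $\xi^0$ and $u^n-\Pis u^n$. It also bounds the last term in \eqref{eq:xi} by $C\tau(h^{k+1}+\tau^r)\nm{u_0}_{W^{k+2,\infty}}$. Iterating \eqref{eq:xi} and using Theorem \ref{thm:stab} completes the proof. \qed

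\subsection{Proof of Theorem \ref{thm:rough}}
Part (1) follows by integrating the bound of Lemma \ref{lem:green}. For (2), let $\tilde u_0\in W^{k+2,\infty}(\mathbb R)$ extend the piece of $u_0$ that contains $x-t^n$, and apply (1) and Theorem \ref{thm:smooth}.

The scheme preserves constants, so $\int G^n(x,y)\dd y=1$. If $\chi=0$, it follows that
\[
\nm{u^n-u_h^n}_1\le C\int\rho_n^{-1}e^{-c|y|/\rho_n}\nm{u_0(\cdot-y)-u_0}_1\dd y\le C\rho_n\TV(u_0).
\]

For (4), consider the data $\mathbf 1_{(0,\infty)}$ and $\mathbf 1_{(\eta\rho_n,\infty)}$. By Lemma \ref{lem:green}, their numerical solutions differ by at most $C\eta\le1/2$ if $\eta$ is small. Their exact solutions differ by $1$ on $(t^n,t^n+\eta\rho_n)$. At each point of this interval, one of the two errors is thus at least $1/4$. For one of the two data, this happens on at least half of the middle third of the interval. \qed

\section{Proofs of technical lemmas}\label{sec:proofs}

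\subsection{Proof of Lemma \ref{lem:cell}}\label{sec:cell}
In $L^2(0,1)$ we have $2\re(Dq,q)=|q(0)|^2+|q(1)|^2$. If $(w+D)q=0$ and $\re w\ge0$, then $q(0)=0$, so $q'+wq=0$ and $q=0$. The zeros of $\det(w+D)$ therefore lie in $\re w<0$. For small $w_0$ and $\varepsilon$ they avoid $\Sigma$, and $\nm{(w+D)^{-1}}\le C/(1+|w|)$ there.

The Taylor polynomial $q\in P^k$ of $e^{-wx}$ satisfies $(w+D)q=\psi+O(w^m)$, so $J(w)=O(w^m)$. Also, $J(w)\det(w+D)$ is a polynomial and $J(\infty)=-1$. Hence
\[
J(w)=-w^m/\det(w+D),
\]
and $|J|^2$ is comparable to $\delta$ on $\Sigma$. Next, multiplying $(w+D)q=f$ by $e^{wx}$ and integrating gives
\[
e^wq(1)=\int_0^1fe^{wx}\dd x+q(0)\Big(1-\int_0^1\psi e^{wx}\dd x\Big).
\]
The last bracket is $O(w^m)$. For $f\perp P^{k-1}$ we get $q(1)=O(w^k)$, which completes (a). For $f=\psi$ we find that $e^wT(w)-1$ equals $J(w)$ times the bracket, so
\begin{equation}\label{eq:pade}
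e^wT(w)=1+O(w^{2m}).
\end{equation}
Finally, testing $(w+D)\varphi_w=\psi$ with $\varphi_w$ gives
\begin{equation}\label{eq:energy}
|T(w)|^2=1-|J(w)|^2-2\re w\,\nm{\varphi_w}_2^2 .
\end{equation}

Choose $w_0$ so that $|T|\ge1/2$ for $|w|\le w_0$. On this disc, $\log|e^wT(w)|$ has gradient $O(|w|^{2m-1})$ by \eqref{eq:pade}. At $w=\ii y$ it is at most $-cy^{2m}$ by \eqref{eq:energy}. Young's inequality gives (b) for $|T|$, and hence for $\Theta$ if $c_0$ is small.

For $\re w\ge0$, \eqref{eq:energy} gives $|T|^2\le1-c\delta(w)-c\re w/(1+|w|)^2$. This implies (c) if $c_0$ is small.

For $|w|\le w_0$, (d) follows from (b) when $\varepsilon$ is small. For $|w|\ge w_0$, recall that $|T|<1$ on that part of the imaginary axis and that $T=O(1/w)$ at infinity. By continuity, $|T(w)|\le(1+|w|)^{-c'}$ when $|\re w|\le\varepsilon|w|$, with $c'\in(0,1)$ independent of small $\varepsilon$. For small $c_0$ we get $\Theta(w)\le(1+|w|)^{-c'/2}$. Since $\min(1,1/a)|\re w|\le2\varepsilon$ and $a\ge w_0/2$, (d) follows by taking $c_1$ and then $\varepsilon$ small. \qed

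\subsection{Proof of Lemma \ref{lem:res}}\label{sec:res}
Relabel the cells $I_j,\dots,I_i$ as $I_1,\dots,I_N$, with zero inflow into $I_1$. Put $\Theta_l=\Theta(zh_l)$, $\delta_l=\delta(zh_l)$, $\pi_0=1$ and $\pi_l=\Theta_1\cdots\Theta_l$. Define the norms
\begin{gather*}
\nm{v}_Y=\max_l\frac{|v|_l}{\pi_l},\qquad\nm{v}_Z^2=\sum_l\Big(\frac{h_l|v|_l}{\pi_{l-1}}\Big)^2,\\
\nm{v}_X=\nm{v}_Y+\nm{\Pip Lv}_Z+\nm{(z-L)v}_Z .
\end{gather*}
Since $h_l\ge1$ and $|z|\le4C_1$, we have $h_l\Theta_l\ge c$. Together with $h_l|Lv|_l\le C(|v|_l+|v|_{l-1})$, this shows that $L$ is bounded on $Z$ and that $\nm{v}_X\le C\nm{v}_Z$. Clearly $\Pip$ is bounded on $Z$. Writing $Lv=zv-(z-L)v$, we see that $L$ is also bounded on $X$. None of these bounds depends on $N$ or on the mesh.

\step{The unperturbed resolvent.} Let $\mathcal G=(z-L)^{-1}$. We claim that
\begin{equation}\label{eq:claim}
\nm{\mathcal Gf}_X\le C\nm{f}_Z\ \text{ if $f$ is supported in $I_1$},\qquad\nm{\mathcal GL\Pip g}_X\le C\nm{g}_Z\ \text{ for all }g.
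\end{equation}
For any $f$, let $v=\mathcal Gf$, $y_0=0$ and $y_l=|v_l(1)|/\pi_l$. By \eqref{eq:rec},
\[
v_l=v_{l-1}(1)\varphi_{zh_l}+q_l,\qquad q_l=h_l(zh_l+D)^{-1}f_l .
\]
Lemma \ref{lem:cell}(a) gives
\[
\frac{|v|_l}{\pi_l}\le C\Big(y_{l-1}+\frac{h_l|f|_l}{\pi_{l-1}}\Big),\qquad\frac{|[v]_l|}{\pi_{l-1}}\le C\Big(\delta_l^{1/2}y_{l-1}+\frac{h_l|f|_l}{\pi_{l-1}}\Big).
\]
With \eqref{eq:top} and the definition of $\Theta$, we obtain
\begin{equation}\label{eq:y}
\nm{v}_X^2\le C\Big(\nm{f}_Z^2+\max_ly_l^2+\sum_l\delta_ly_{l-1}^2\Big),\qquad y_l\le e^{-c_0\delta_l}y_{l-1}+\frac{|q_l(1)|}{\pi_l}.
\end{equation}

If $f$ is supported in $I_1$, then $y_1\le C\nm{f}_Z$ and $y_l^2+c\delta_ly_{l-1}^2\le y_{l-1}^2$ for $l\ge2$. Summing over $l$ proves the first claim.

Now let $f=z\Pip g$. Since $|z|\le C\min(|zh_l|,1)$, the last statement of Lemma \ref{lem:cell}(a) gives $|q_l(1)|\le C\delta_l^{1/2}\Theta_lh_l|g|_l$. Squaring the recursion in \eqref{eq:y} and using Young's inequality, we get
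\[
y_l^2+c\delta_ly_{l-1}^2\le y_{l-1}^2+C\big(h_l|g|_l/\pi_{l-1}\big)^2 .
\]
Summing over $l$ gives $\nm{z\mathcal G\Pip g}_X\le C\nm{g}_Z$. The second claim follows because $\mathcal GL=z\mathcal G-I$.

\step{The perturbation.} Every word can be written as $W=L^a\Pip W'\Pip L^b$, where $a,b\ge1$ and $W'$ is a product, possibly empty, of factors $L$ and $\Pip$. Then
\[
\mathcal GW=L^{a-1}\,(\mathcal GL\Pip)\,W'\,(\Pip L)\,L^{b-1}.
\]
From right to left, the factors map $X\to X\to Z\to Z\to X\to X$, so $\nm{\mathcal GW}_X\le C^{|W|}$. By \eqref{eq:A}, $\nm{\mathcal GE}_X\le C\lambda\le1/2$. Hence $z-A=(z-L)(I-\mathcal GE)$ is invertible. For $f$ supported in $I_1$, \eqref{eq:claim} gives
\[
|(z-A)^{-1}f|_N\le\pi_N\nm{(z-A)^{-1}f}_X\le2\pi_N\nm{\mathcal Gf}_X\le C\pi_Nh_1|f|_1 .
\]
This is the assertion. \qed

\subsection{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}
Let $t=n\lambda$, and note that $\nm{A}\le M$. By Lemma \ref{lem:p}, for small $\lambda$,
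\[
R(\lambda A)^n=\Big[e^{tA/2}e^{n(\lambda A)^{2m}K}\Big]\Big[e^{tA/2}e^{np(\lambda A)}\Big],
\]
where $K$ is a power series in $\lambda A$ with $\nm{K}\le C$. For $j\ge1$,
\[
\nm{A^{2mj}e^{tA/2}}\le\nm{Ae^{tA/(4mj)}}^{2mj}\le(Cj/t)^j .
\]
Expanding the exponential, we bound the first bracket by $M+\sum_{j\ge1}(C\lambda^{2m-1}j)^j/j!$. This is at most $C$ for small $\lambda$.

For the second bracket, let $k_n(\eta)=\frac1{2\pi}\int e^{np(\ii y)-\ii\eta y}\dd y$. By \eqref{eq:p}, the line of integration can be shifted arbitrarily. So $k_n$ decays faster than any exponential, and $e^{np(z)}=\int k_n(\eta)e^{\eta z}\dd\eta$ for all complex $z$. The second bracket is therefore
\begin{equation}\label{eq:avg}
\int k_n(\eta)\,e^{\lambda(n/2+\eta)A}\dd\eta .
\end{equation}
Plancherel's theorem and \eqref{eq:p} give
\[
\nm{e^{x\eta}k_n}_2\le Cn^{-1/(2\mu)}e^{Cn|x|^\gamma}\qquad\text{for }|x|\le1 .
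\]
Taking $x=\pm n^{-1/\gamma}$ and using the Cauchy--Schwarz inequality, we get $\nm{k_n}_1\le Cn^{(1/\gamma-1/\mu)/2}=Cn^\chi$. This bounds the part $\eta\ge-n/2$ of \eqref{eq:avg}.

For $\eta<-n/2$, the exponential in \eqref{eq:avg} has norm at most $e^{\lambda M|\eta|}$. Take $x=-x_0$ and $\lambda M\le x_0/2$. By the Cauchy--Schwarz inequality, this part is at most $C_{x_0}\exp(Cnx_0^\gamma-nx_0/4)$. Since $\gamma>1$, it is bounded for a small fixed $x_0$. \qed

\subsection{Proof of Lemma \ref{lem:green}}\label{sec:green}
Let $1\le h_l\le\kappa$, $t=n\lambda$, $j\le i$ and $d=h_j+\dots+h_i$. It suffices to show that $\nm{(\RRR^n)_{ij}}\le C\rho_n^{-1}e^{-c|d-t|/\ell_n}$.

There is $\xi_0>0$ such that $zh_l\in\Sigma$ whenever $\re z\ge-\xi_0$. After decreasing $\xi_0$, Lemma \ref{lem:res} and Lemma \ref{lem:cell}(b),(d) give
\begin{equation}\label{eq:resq}
\nm{(z-A)^{-1}_{ij}}\le C\exp\Big(d\big(-\re z+C|\re z|^{2m}-c|z|^{2m}\big)\Big)
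\end{equation}
for $|\re z|\le\xi_0$ and $|z|\le4C_1$. We integrate $R(\lambda z)^n(z-A)^{-1}_{ij}$ over the curve
\[
z=\xi-\eta y^{2m}+\ii y,\qquad|y|\le2C_1,
\]
closed on the left by a circular arc centered at the origin. Here $\eta$ is a small constant and $|\xi|\le\eta/2$.

On the arc, $\re z\le-\eta/2$, so $|R(\lambda z)|^n\le e^{t\re z+C\lambda t}\le e^{-ct}$ for small $\lambda$. By \eqref{eq:Neu}, the arc contributes at most $Ce^{-c(t+d)}$. This is acceptable because $1\le\rho_n\le\ell_n\le C(1+t)$.

On the curve, \eqref{eq:resq} is at most $C\exp(-d\xi+Cd\xi^{2m})$ if $\eta$ is small. Lemma \ref{lem:p} and $p'(0)=0$ give
\begin{equation}\label{eq:Rn}
n\log|R(\lambda z)|\le t\xi-\eta ty^{2m}+n\re p(\lambda\xi+\ii\lambda y)+C\lambda t(\xi^{2m}+y^{2m}).
\end{equation}
For small $\lambda$, \eqref{eq:p} now bounds the integral over the curve by
\[
C\exp\big(-\xi(d-t)+C(d+t)\xi^{2m}+Cn|\lambda\xi|^\gamma\big)\int_{|y|\le2C_1}e^{-cty^{2m}-cn(\lambda y)^\mu}\dd y .
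\]
The integral is at most $C/\rho_n$. Choose $\xi=\xi_1\operatorname{sign}(d-t)/\ell_n$ with a small constant $\xi_1$. Then $t\xi^{2m}+n|\lambda\xi|^\gamma\le C$ and $C|d-t|\xi^{2m}\le|\xi||d-t|/2$. The lemma follows. \qed

\begin{REM}[The two sides of a dispersive layer]
If $\chi>0$, then $p(z)=gz^\nu+\cdots$ with $\nu$ odd, and
\[
\partial_x\re p(x+\ii y)=\nu g(-1)^{(\nu-1)/2}y^{\nu-1}+O(|x||z|^{\nu-2}+|z|^\nu),\qquad z=x+\ii y .
\]
For small $z$ with $g(-1)^{(\nu-1)/2}x<0$, this gives $\re p(z)\le\re p(\ii y)+C|x|^\nu$. By \eqref{eq:Rn}, $\gamma$ can thus be replaced by $\nu$ on one side of the characteristic. For RK2DG1 the widths are $h^{1/2}$ ahead of the jump and $h^{2/3}$ behind it, as in \cite{CG}.
\end{REM}

\section{Conclusions}\label{sec:concl}

For linear advection, an RKDG scheme that satisfies the $L^2$ condition \eqref{eq:S} is stable in $L^\infty$, in $L^1$ and in total variation exactly when $r$ is odd or $r\ge2k+1$. Otherwise it grows with the exponent $\chi$ of \eqref{eq:exps}. The upper bounds require neither a limiter nor any regularity of the mesh. In one dimension, reducing the degree at inner stages changes neither the criterion, nor the growth exponent, nor the bounds on the layer around a jump.

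The analysis has limits. The CFL threshold $\lambda_0$ is not explicit and may be smaller than the values used in practice. The coefficients are independent of time, and nonlinear equations are not treated. In several dimensions we have covered only $Q^k$ elements on tensor-product meshes.

\end{document}
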